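\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZL}{\widehat{Z}^{LMO}}

\title[Surgery formula for the LMO invariant]{On the surgery formula for the degree two and three parts of the LMO invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's formula for the degree two and three parts of the LMO invariant of a rational surgery on a knot. Under the $\mathfrak{sl}_2$ weight system, all the wheel corrections in these degrees amount to one change of the variance of a Gaussian integral.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$ and let $p,q$ be coprime non-zero integers. We write $S^3(K,p/q)$ for the result of $p/q$-surgery on $K$, and $L(p,q)$ for the result of the same surgery on the unknot.

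Cosmetic surgery problems ask when two slopes on one knot give homeomorphic manifolds. For orientation preserving homeomorphisms, a proof that this never happens for a non-trivial knot was recently announced in \cite{oa}. For orientation reversing ones there are examples, and finite type invariants supply many of the known obstructions \cite{iis}.

Such obstructions come from the coefficients $\lambda_1,\lambda_2,\lambda_3$ of the LMO invariant \cite{lmo}. The first is a multiple of the Casson--Walker invariant and satisfies
\begin{equation}\label{eqn:casson}
\lambda_1(S^3(K,p/q))-\lambda_1(L(p,q))=\frac{a_2}{2}\,\frac qp ,
\end{equation}
where $\nabla_K(z)=1+a_2z^2+a_4z^4+\cdots$ is the Conway polynomial. In degree two, surgery formulas were given by Lin and Wang \cite{lw} for homology spheres, and by Lescop \cite{le} for the configuration space invariant. Ito found explicit formulas in degrees two and three for all slopes. They are the main theorem of \cite{ito}, and the source of its low degree constraints on cosmetic surgeries, lens space surgeries and characterizing slopes. Later Massuyeau and Moussard \cite{mm} gave a formula for $\lambda_2$ of a splice. Put
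\[ \delta_n=\lambda_n(S^3(K,p/q))-\lambda_n(L(p,q)), \]
and let $v_2,v_3,v_4,w_4,v_5,v_6$ be the coefficients of the Kontsevich invariant of $K$ defined in \eqref{eqn:v}.

\begin{theorem}[Ito {\cite[Theorem 1.2]{ito}}]\label{theorem:ito}
For every knot $K$ and every slope $p/q\neq 0,\infty$,
\begin{align*}
\delta_2&=\Bigl(v_2^2+\frac{v_2}{24}+\frac52v_4\Bigr)\frac{q^2}{p^2}-v_3\frac qp+\frac{v_2}{24}\Bigl(\frac1{p^2}-1\Bigr)\\
&=\frac{7a_2^2-a_2-10a_4}{8}\,\frac{q^2}{p^2}-v_3\frac qp+\frac{a_2}{48}\Bigl(1-\frac1{p^2}\Bigr),\\[2mm]
\delta_3&=-\Bigl(\frac{35}{4}v_6+\frac5{24}v_4+10v_2v_4+\frac43v_2^3+\frac{v_2^2}{12}\Bigr)\frac{q^3}{p^3}
-\Bigl(\frac5{24}v_4+\frac{v_2}{288}+\frac{v_2^2}{12}\Bigr)\frac q{p^3}\\
&\quad+\Bigl(\frac52v_5+2v_2v_3+\frac{v_3}{24}\Bigr)\frac{q^2}{p^2}+\frac{v_3}{24}\Bigl(\frac1{p^2}-1\Bigr)
-\Bigl(w_4-\frac{v_2^2}{12}-\frac{v_2}{288}-\frac5{24}v_4\Bigr)\frac qp .
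\end{align*}
\end{theorem}

We show that these formulas, together with \eqref{eqn:casson}, are the coefficients of a single identity, which is easier to prove. Let $u$ be a formal variable. We encode the knot by
\[ A=v_2u+v_3u^2+w_4u^3,\qquad B=\tfrac12(v_4u^2+v_5u^3),\qquad C=\tfrac14v_6u^3, \]
and the slope by
\[ t=-\frac qp,\qquad T=t+\Bigl(\frac1{p^2}-1\Bigr)\frac{u}{24},\qquad \tau=T+\frac{u}{24}\,T^2 . \]

\begin{theorem}\label{theorem:main}
Modulo $u^4$,
\[ \delta_1u+\delta_2u^2+\delta_3u^3\equiv A\tau+(A^2+5B)\tau^2+\bigl(\tfrac43A^3+20AB+35C\bigr)\tau^3 . \]
\end{theorem}

Like Ito, we start from the rational surgery formula of Bar-Natan and Lawrence \cite{bl}. The proof in \cite{ito} expands the Kontsevich invariant into eleven terms and carries them through that formula. This takes four identities for the inverse wheeling operator, nine pairings with struts, and cancellations among Bernoulli numbers. Here we evaluate only a wheel and a bubble, and we need no Bernoulli numbers. Under the $\mathfrak{sl}_2$ weight system the wheel element is an eigenfunction of the Laplacian. Hence its three occurrences in the surgery formula can be treated together in closed form, and up to degree three they only change the variance $t$ into $\tau$ (Lemma \ref{lemma:key}).

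The passage from diagrams to functions is known. Gaussian integrals and Laplacians on a Lie algebra are used in this way in \cite{bgrt2,klo}, and the values of wheels and of the wheel element can be found in \cite{cv,bgrt1,blt}. Ito himself notes that $\mathfrak{sl}_2$ can evaluate his nine pairings. The closest relative of Lemma \ref{lemma:key} is Rozansky's surgery formula \cite{ro}, a Gaussian integral of the colored Jones polynomial, which is tied to the LMO invariant by Ohtsuki's theorem \cite{oh1}. We use neither result. What I have not found in earlier work is the generating function \eqref{eqn:moments}, which includes the wheeling and so applies directly to Ito's invariants, and the resulting change of variance.

\section{LMO invariant and rational surgery}\label{section:LMO}

This section fixes notation and states the results that we quote. General references are \cite{bar,oh2}.

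\subsection{Jacobi diagrams}

Let $\mathcal B$ be the completed complex vector space of vertex-oriented uni-trivalent graphs modulo the AS and IHX relations. Univalent vertices are called \emph{legs}, and $\mathcal A(\emptyset)$ is the subspace spanned by diagrams without legs. Products, inverses, $\exp$ and $\log$ refer to disjoint union. We call the number of trivalent vertices of a diagram its \emph{order}; in $\mathcal A(\emptyset)$ it is twice the degree. The \emph{strut} $s$ is the diagram consisting of one edge, and $\mathcal B'\subset\mathcal B$ is the subalgebra of series of diagrams with no strut component.

For diagrams $G$ and $D$, let $\partial_GD$ be the sum of all ways of attaching every leg of $G$ to a different leg of $D$. The pairing $\langle G,D\rangle\in\mathcal A(\emptyset)$ is the legless part of $\partial_GD$.

We need two families of planar diagrams, with all vertices oriented counterclockwise. The diagram $\theta_j$ is a circle with $j$ horizontal chords. The diagram $\omega_{k,j}$ is a circle with $j$ horizontal chords and with $k$ outward legs on its top arc. Thus $\omega_k=\omega_{k,0}$ is the wheel with $k$ legs. Adding a new lowest chord inserts a \emph{bubble}, that is, a copy of $\omega_2$, into an edge. Finally, put
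\begin{equation}\label{eqn:omega}
S(z)=\frac{\sinh z}{z},\qquad \sum_{m\ge1}b_{2m}z^{2m}=\frac12\log S(z/2),\qquad
\Omega_q=\exp\sum_{m\geq1}\frac{b_{2m}}{q^{2m}}\,\omega_{2m}.
\end{equation}
The \emph{wheel element} is $\Omega=\Omega_1$.

\subsection{Kontsevich invariant}

Let $Z^\sigma(K)\in\mathcal B'$ be the Kontsevich invariant of the zero-framed knot $K$, transported to $\mathcal B$ by the inverse of the Poincar\'e--Birkhoff--Witt map. Its logarithm is a series of connected diagrams, and its value on the unknot is $\Omega$ \cite{blt}. The invariants in Theorem \ref{theorem:ito} are defined by
\begin{equation}\label{eqn:v}
\log\bigl(\Omega^{-1}Z^\sigma(K)\bigr)=v_2\omega_2+v_3\omega_{2,1}+w_4\omega_{2,2}+v_4\omega_4+v_5\omega_{4,1}+v_6\omega_6+(\text{order}\geq7).
\end{equation}
By the Melvin--Morton--Rozansky theorem (\cite{bg}; see \cite{gk} for this form), the coefficient of $\omega_{2m}$ in \eqref{eqn:v} is the coefficient of $z^{2m}$ in $-\frac12\log\nabla_K(e^{z/2}-e^{-z/2})$. Since $(e^{z/2}-e^{-z/2})^2=z^2+z^4/12+\cdots$, this gives
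\begin{equation}\label{eqn:conway}
v_2=-\tfrac12a_2,\qquad v_4=-\tfrac12a_4-\tfrac1{24}a_2+\tfrac14a_2^2 .
\end{equation}

\subsection{LMO invariant}

For a rational homology sphere $M$, let $\ZL(M)\in\mathcal A(\emptyset)$ be the LMO invariant, normalized as in \cite{bl}. Its logarithm is a series of connected diagrams \cite{lmo}. The connected part of $\mathcal A(\emptyset)$ in degrees one to three has the basis $\theta_1,\theta_2,\theta_3$, so
\begin{equation}\label{eqn:lambda}
\log\ZL(M)=\lambda_1(M)\theta_1+\lambda_2(M)\theta_2+\lambda_3(M)\theta_3+(\text{order}\geq8).
\end{equation}
Modulo the ideal generated by $\theta_1$ this reads $\ZL=1+\lambda_2\theta_2+\lambda_3\theta_3+\cdots$, which is the definition of $\lambda_2$ and $\lambda_3$ in \cite{ito}.

\begin{theorem}[Bar-Natan and Lawrence {\cite[Theorems 1 and 6]{bl}}]\label{theorem:BL}
There is an invertible element $c_{p/q}\in\mathcal A(\emptyset)$, independent of $K$, such that
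\[ \ZL(S^3(K,p/q))=c_{p/q}\,\bigl\langle \exp(ts/2),\ \Omega_q\cdot\partial_{\Omega^{-1}}Z^\sigma(K)\bigr\rangle,\qquad t=-q/p. \]
\end{theorem}

\section{Proof of Theorems}\label{section:proof}

Write $u=8h^2$. Let $r^2=x_1^2+x_2^2+x_3^2$, and let $\Delta$ be the Laplacian in $x_1,x_2,x_3$. Then $\Delta r^{2k}=2k(2k+1)r^{2k-2}$, and therefore
\begin{equation}\label{eqn:eigen}
\Delta S(yr)=y^2S(yr).
\end{equation}
For $\gamma\in\C[[u]]$, the Gaussian integral of variance $\gamma$ is the linear functional
\[ E_\gamma[r^{2k}]=(2k+1)!!\,\gamma^k . \]
All series below are formal, with coefficients polynomial in $r^2$, and $\Delta$ and $E_\gamma$ act on them coefficientwise. The next lemma collects standard properties of the $\mathfrak{sl}_2$ weight system. We prove it in Section \ref{section:sl2}.

\begin{lemma}\label{lemma:W}
There is an algebra homomorphism $W:\mathcal B'\to\C[r^2][[u]]$, defined diagram by diagram, with the following properties.
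\begin{enumerate}
\item[(i)] A diagram of order $n$ is sent to a multiple of $h^n$, and to $0$ if $n$ is odd.
\item[(ii)] $W(\partial_GD)=W(G)|_{r^2=\Delta}\,W(D)$ and $W\langle\exp(ts/2),D\rangle=E_t[W(D)]$.
\item[(iii)] $W(\theta_j)=3u^j$, \ $W(\omega_{2m,j})=2^{1-m}u^{m+j}r^{2m}$, \ and \ $W(\Omega_q)=S(hr/q)$.
\end{enumerate}
\end{lemma}

Thus $W$ sends the pairing in Theorem \ref{theorem:BL} to $I(F)$, where $F=W(\Omega^{-1}Z^\sigma(K))$ and $I$ is the $\C[[u]]$-linear functional
\[ I(f)=E_t\Bigl[S(hr/q)\cdot S(h\sqrt\Delta)^{-1}\bigl(S(hr)f\bigr)\Bigr]. \]
Here $S(h\sqrt\Delta)^{-1}$ is a power series in $h^2\Delta$, and $I(1)\equiv1 \pmod u$.

\begin{lemma}\label{lemma:key}
For $k=1,2,3$ we have $I(r^{2k})/I(1)\equiv E_\tau[r^{2k}]\pmod{u^{4-k}}$.
\end{lemma}

\begin{proof}
Integrating term by term gives $E_t[(\cosh zr-1)/r^2]=(e^{tz^2/2}-1)/t$. Subtract the case $z=a-y$ from the case $z=a+y$ and divide by $2ay$. The result is the classical identity
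\[ E_t[S(ar)S(yr)]=e^{t(a^2+y^2)/2}S(tay). \]
Take $a=h/q$, so that $ta=-h/p$. By \eqref{eqn:eigen},
\[ E_t\Bigl[S(hr/q)\cdot S(h\sqrt\Delta)^{-1}\bigl(yS(yr)\bigr)\Bigr]=e^{th^2/(2q^2)}\,\psi(y),
\quad\text{where}\quad \psi(y)=y\,e^{ty^2/2}\,\frac{S(hy/p)}{S(hy)} . \]
Differentiate $2k$ times in $y$ and put $y=h$. This turns $yS(yr)=\sinh(yr)/r$ into $hS(hr)r^{2k}$, so the left side becomes $hI(r^{2k})$. Hence, for all $k\geq0$,
\begin{equation}\label{eqn:moments}
\frac{I(r^{2k})}{I(1)}=\frac{\psi^{(2k)}(h)}{\psi(h)} .
\end{equation}

Since $S(z)=\exp(z^2/6+O(z^4))$, the series $\psi(y)$ differs from $\varphi(y)=ye^{Ty^2/2}$ by a multiple of $h^4y^5$. As $\psi(h)=h+\cdots$, replacing $\psi$ by $\varphi$ changes \eqref{eqn:moments} by $O(h^{8-2k})=O(u^{4-k})$. Finally $\tau=T+T^2h^2/3$, so at $y=h$ we have
\begin{align*}
\varphi''/\varphi&=3T+T^2h^2=3\tau,\\
\varphi^{(4)}/\varphi&=15T^2+10T^3h^2+T^4h^4=15\tau^2+O(u^2),\\
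\varphi^{(6)}/\varphi&=105T^3+O(h^2)=105\tau^3+O(u). \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
All congruences are modulo $u^4$. Apply $W$ to Theorem \ref{theorem:BL} for $K$ and for the unknot, which has $F=1$. The factor $c_{p/q}$ cancels in the quotient, so \eqref{eqn:lambda} gives
\[ 3(\delta_1u+\delta_2u^2+\delta_3u^3)\equiv\log\frac{I(F)}{I(1)} . \]
By \eqref{eqn:v} and Lemma \ref{lemma:W}, $F\equiv\exp(Ar^2+Br^4+Cr^6)$. The coefficient of $r^{2k}$ in this exponential is divisible by $u^k$. Hence Lemma \ref{lemma:key} gives
\[ \frac{I(F)}{I(1)}\equiv E_\tau[F]\equiv1+3A\tau+15\bigl(\tfrac12A^2+B\bigr)\tau^2+105\bigl(\tfrac16A^3+AB+C\bigr)\tau^3 . \]
The logarithm of the right side is congruent to
\[ 3A\tau+(3A^2+15B)\tau^2+(4A^3+60AB+105C)\tau^3. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:ito}]
Modulo $u^4$, the right side of Theorem \ref{theorem:main} is $v_2\tau u+P(\tau)u^2+Q(\tau)u^3$, where
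\begin{align*}
P(\tau)&=v_3\tau+\bigl(v_2^2+\tfrac52v_4\bigr)\tau^2,\\
Q(\tau)&=w_4\tau+\bigl(2v_2v_3+\tfrac52v_5\bigr)\tau^2+\bigl(\tfrac43v_2^3+10v_2v_4+\tfrac{35}4v_6\bigr)\tau^3 .
\end{align*}
With $\eta=1/p^2-1$ we have $\tau=t+\frac{t^2+\eta}{24}u+\frac{t\eta}{288}u^2+O(u^3)$. The coefficients of $u^2$ and $u^3$ are therefore
\[ \delta_2=P(t)+\frac{t^2+\eta}{24}\,v_2,\qquad
\delta_3=Q(t)+\frac{t^2+\eta}{24}\bigl(v_3+(2v_2^2+5v_4)t\bigr)+\frac{t\eta}{288}\,v_2 . \]
Since $t=-q/p$, these are the stated formulas. The expression for $\delta_2$ in terms of $a_2$ and $a_4$ follows from \eqref{eqn:conway}.
\end{proof}

\section{The $\mathfrak{sl}_2$ weight system computations}\label{section:sl2}

We realize $\mathfrak{sl}_2$ as $\C^3$ with the cross product. Its structure constants form the alternating tensor $\epsilon_{abc}$.

\begin{proof}[Proof of Lemma \ref{lemma:W}]
Label the edges of a diagram $D$ by $1,2,3$. Give a leg with label $a$ the weight $x_a$, and give a trivalent vertex with labels $a,b,c$ in cyclic order the weight $2\sqrt{-1}\,h\,\epsilon_{abc}$. Let $W(D)$ be the product of the weights, summed over all labelings. This is multiplicative. It respects AS and IHX by antisymmetry and the Jacobi identity.

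(i) If $D$ has order $n$ and $k$ legs, then $W(D)$ is $h^n$ times a rotation invariant form of degree $k$. Such a form is a multiple of $r^k$ for even $k$, and is zero for odd $k$. Also $n\equiv k\pmod2$, because $3n+k$ is twice the number of edges.

(ii) By the Leibniz rule, attaching a leg with label $a$ to the legs of $D$ in all possible ways applies $\partial/\partial x_a$ to $W(D)$. This proves the first formula. The same argument applies to struts, and $W(s)=r^2$. So pairing with $\exp(ts/2)$ becomes $f\mapsto(e^{t\Delta/2}f)(0)$, which sends $r^{2k}$ to $(t/2)^k(2k+1)!/k!=(2k+1)!!\,t^k$.

(iii) A vertex of a wheel, together with its leg, contributes the matrix $N=\bigl(2\sqrt{-1}\,h\sum_a\epsilon_{abc}x_a\bigr)_{b,c}$, whose eigenvalues are $0$ and $\pm2hr$. Hence
\[ W(\omega_{2m})=\operatorname{tr}N^{2m}=2(2hr)^{2m}=2^{1-m}u^mr^{2m}, \]
and \eqref{eqn:omega} gives $W(\Omega_q)=S(hr/q)$. A bubble with outer labels $a,a'$ contributes $-4h^2\sum_{b,c}\epsilon_{abc}\epsilon_{a'cb}$, which is $u$ if $a=a'$ and $0$ otherwise. So each chord multiplies the value by $u$. This gives $W(\omega_{2m,j})$, and also $W(\theta_j)=3u^j$, since a bare circle has three labelings.
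\end{proof}

\end{document}
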